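# A complete criterion for algebraic chromatic splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barthel, Heard and Valenzuela proved that the algebraic chromatic splitting map of a Noetherian ring spectrum at a prime $\mathfrak p$ splits for compact modules whose type is a prime adjacent to $\mathfrak p$. We determine exactly which compact modules have split splitting map, and we compute the complementary summand. More generally, we decide when completion at any finitely generated ideal splits on any chromatic slice, in any compactly generated triangulated category with a central ring action. The ring need not be Noetherian, provided the object is. The main new ingredient is a theorem on linear maps out of the completion of a Noetherian domain.

## 1. Introduction

### 1.1. Previous results

Let $R$ be an $\mathbb E_\infty$-ring, localized at a finitely generated homogeneous prime. Then $A=\pi_*R$ is graded local, with finitely generated maximal ideal $\mathfrak m$. Write $\Lambda_I$ for derived completion at an ideal $I$, and $L_{V(I)}$ for localization away from $I$. The fracture square of a compact $R$-module $M$ is governed by the map
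$$\iota(M)\colon L_{V(\mathfrak m)}M\longrightarrow L_{V(\mathfrak m)}\Lambda_{\mathfrak m}M .$$

Dimensions will be measured by chains of homogeneous primes. A prime $\mathfrak q$ is *adjacent* to $\mathfrak m$ if $\dim A/\mathfrak q=1$. For finitely generated $\mathfrak q$, a module has *type* $\mathfrak q$ if it lies in the thick subcategory generated by the Koszul object $R/\!\!/\mathfrak q$. Put $\widetilde\Lambda_{\mathfrak q}X=\Lambda_{\mathfrak q}(X_{\mathfrak q})$.

The *algebraic chromatic splitting hypothesis* of Barthel, Heard and Valenzuela [BHV] asserts that $\iota(M)$ is a split monomorphism whenever $M$ has type $\mathfrak q$ with $\mathfrak q$ adjacent to $\mathfrak m$. For Noetherian $A$ they prove the following.

* The hypothesis holds [BHV, Theorem 3.11].
* For compact $M$ and $\mathfrak q$ adjacent to $\mathfrak m$, the map $\widetilde\Lambda_{\mathfrak q}M\to\widetilde\Lambda_{\mathfrak q}\Lambda_{\mathfrak m}M$ splits under either of two extra assumptions: that certain splittings can be chosen compatibly, or that all localizations of $R$ are absolute Gorenstein [BHV, Corollaries 3.13 and 3.14].

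To my knowledge these are the best results on this problem so far. The hypothesis is modelled on Hopkins' conjecture for the sphere [H]. There has been recent progress on that conjecture: see [B+] for coheight one and [O] for announced counterexamples to its weak form. Those results concern different localization functors, and we make no claim about Hopkins' conjecture.

### 1.2. New results

For a homogeneous ideal $\mathfrak b$, write $\mathfrak b_0=\mathfrak b\cap A_0$. For a prime $\mathfrak q$, let $D=A_0/\mathfrak q_0$, with fraction field $K$ and $\mathfrak m_0$-adic completion $\widehat D$. Define the cardinal
$$e(\mathfrak q)=\dim_K\operatorname{coker}\bigl(K\to K\otimes_D\widehat D\bigr).$$
We write $X^{(e)}$ for a coproduct of $e$ copies of $X$, and $\operatorname{supp}M$ for the support of $\pi_*M$.

**Theorem A.** *Let $R$ be an $\mathbb E_2$-ring such that $A=\pi_*R$ is graded local with finitely generated maximal ideal $\mathfrak m$. Let $M$ be a compact $R$-module such that $\pi_*M$ is a Noetherian $A$-module. (This last condition is automatic if $A$ is Noetherian.)*

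1. *The map $\iota(M)$ is a split monomorphism if and only if the local ring $A_0/\mathfrak q_0$ is complete for every $\mathfrak q\in\operatorname{supp}M$ with $\dim A/\mathfrak q\ge2$.*
2. *In that case $\iota(M)$ is the inclusion of the first summand in a decomposition*
$$L_{V(\mathfrak m)}\Lambda_{\mathfrak m}M\simeq L_{V(\mathfrak m)}M\oplus\bigoplus_{\mathfrak q}M_{\mathfrak q}^{(e(\mathfrak q))},$$
*where $\mathfrak q$ runs over the minimal primes of $\operatorname{supp}M$ that are adjacent to $\mathfrak m$.*
3. *For every finitely generated prime $\mathfrak q$, the map $\widetilde\Lambda_{\mathfrak q}M\to\widetilde\Lambda_{\mathfrak q}\Lambda_{\mathfrak m}M$ is a split monomorphism with complement $\widetilde\Lambda_{\mathfrak q}(M^{(e(\mathfrak q))})$. If $A$ is Noetherian, the splitting can be chosen naturally in $M$.*

The main theorem of [BHV] is a special case of the "if" direction of (1), in which the condition is vacuous. Part (2) is an algebraic analogue of the strong form of chromatic splitting. Part (3) removes the adjacency, compatibility and Gorenstein assumptions from the two corollaries of [BHV].

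Theorem A follows from a more general statement. Let $\mathcal T$ be a compactly generated triangulated category with a central action of an arbitrary $\mathbb Z$-graded-commutative ring $A$. Call a compact object $M$ *Noetherian* if $\operatorname{Hom}^*(C,M)$ is a Noetherian $A$-module for every compact $C$. Set
$$\operatorname{ann}M=\ker\bigl(A\to\operatorname{End}^*(M)\bigr),\qquad \operatorname{supp}M=V(\operatorname{ann}M).$$

A subset $\mathcal V$ of the homogeneous spectrum $\operatorname{Spec}A$ is *Thomason* if it is a union of sets $V(\mathfrak b)$ with $\mathfrak b$ finitely generated. For Noetherian $A$ this means specialization closed. The associated torsion, localization and completion functors $\Gamma_{\mathcal V},L_{\mathcal V},\Lambda_{\mathcal V}$ are recalled in Section 3. We abbreviate $\Lambda_{V(I)}$ to $\Lambda_I$.

**Theorem B.** *Let $M\in\mathcal T$ be compact and Noetherian, let $I\subseteq A$ be a finitely generated homogeneous ideal, and let $\eta\colon M\to\Lambda_IM$ be the completion map. Let $\mathcal V,\mathcal W$ be Thomason subsets, and put $S=\operatorname{supp}M\cap(\mathcal V\setminus\mathcal W)$. The following are equivalent.*

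1. *$\Gamma_{\mathcal V}L_{\mathcal W}(\eta)$ is a split monomorphism.*
2. *$\Lambda_{\mathcal V}L_{\mathcal W}(\eta)$ is a split monomorphism.*
3. *Both of the following hold:*
   * **(a)** *$I+\mathfrak q\ne A$ for every $\mathfrak q\in S$;*
   * **(b)** *whenever $\mathfrak q\subseteq\mathfrak p$ lie in $S$ and $\mathfrak q_0\ne\mathfrak p_0$, the ring $A_0/\mathfrak q_0$ is $I_0$-adically complete.*

Proposition 4.1 gives the complementary summand explicitly. The necessity of (b) rests on the following theorem, which needs no excellence or countability assumption.

**Theorem C.** *Let $D$ be a Noetherian domain and $\widehat D$ its completion at an ideal $J$. Let $(\mathcal O,\mathfrak n)$ be a local domain containing $D$, essentially of finite type over $D$, with $\mathfrak n\cap D\ne0$. If $\operatorname{Hom}_D(\widehat D,\mathcal O)\ne0$, then $D\to\widehat D$ is an isomorphism.*

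Maps from $\widehat D$ to finitely generated modules, for $J$ in the Jacobson radical, were described by Frankild and Sather-Wagstaff [FS]. The difficulty in Theorem C is that $J\mathcal O$ may be the unit ideal, so that $J$-adic continuity gives no information. This is exactly the case that arises for $\iota(M)$.

In Section 6 we deduce that the hypothesis of [BHV] holds for coherent homotopy rings, and we show that it fails for general $\mathbb E_\infty$-rings. We also work out the criterion for finite groups and for localizations of $MU$.

**Conventions.** Complete means separated and complete. In graded rings, elements, ideals and localizations are homogeneous unless stated otherwise. For a homogeneous prime $\mathfrak q$, the ring $A/\mathfrak q$ is either evenly graded or of characteristic $2$, so it is a commutative domain in the ordinary sense. A commutative $\mathbb Z$-graded ring whose homogeneous ideals are finitely generated is Noetherian, and is a finitely generated algebra over its Noetherian degree-zero part [BH, Theorem 1.5.5].

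## 2. Proof of Theorem C

Rings in this section are commutative and ungraded. A *valuation* on a field takes values in $\mathbb Z\cup\{\infty\}$.

For $\ell\ge2$, Hensel's lemma gives a power series $\varphi_\ell(Z)\in\mathbb Z[[Z]]$ with constant term $1$ such that
$$\varphi_\ell^{\ell}-\varphi_\ell^{\ell-1}=Z.$$
Parts (b) and (c) of the next lemma are a variant of F. K. Schmidt's classical argument on Henselian valuations [S].

**Lemma 2.1.** *Let $E$ be a field.*

(a) *Let $P\subseteq E$ be a Noetherian subring such that $E$ is a finitely generated extension of $\operatorname{Frac}P$. If $c\in P$ is a nonzero nonunit, then $v(c)>0$ for some valuation $v$ on $E$.*

(b) *Let $z\in E$. If $X^\ell-X^{\ell-1}=z$ has a solution in $E$ for every $\ell\ge2$, then $v(z)\ge0$ for every valuation $v$ on $E$.*

(c) *Let $P$ be a ring complete with respect to an ideal $\mathfrak j$, and let $\phi\colon P\to E$ be a ring homomorphism. Then every valuation on $E$ is nonnegative on $\phi(\mathfrak j)$.*

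*Proof.* (a) A Noetherian local domain that is not a field is dominated by a discrete valuation ring of any finitely generated extension of its fraction field [St, Tag 00PH]. Apply this to the localization of $P$ at a prime containing $c$.

(b) If $v(z)<0$ and $x^\ell-x^{\ell-1}=z$, then $v(x)<0$, and so $v(z)=\ell v(x)$. This is impossible for $\ell>|v(z)|$.

(c) For $z\in\mathfrak j$ the series $\varphi_\ell(z)$ converges in $P$. Apply (b) to $\phi(z)$. ∎

*Proof of Theorem C.* Let $r\colon\widehat D\to\mathcal O$ be a nonzero $D$-linear map. After precomposing with multiplication by an element of $\widehat D$, we may assume that $d=r(1)\ne0$.

**Step 1: reduction and setup.** Suppose $D$ is complete for an ideal $J'$ and for a principal ideal $(y)$. Then each $D/y^nD$ is $J'$-complete, so
$$\varprojlim_{n,k}D/(y^nD+J'^k)=\varprojlim_nD/y^nD=D.$$
It therefore suffices to prove that $D$ is $y$-adically complete for each nonzero $y\in J$. The composite $D^\wedge_y\to\widehat D\to\mathcal O$ still sends $1$ to $d$. So we may assume $J=(y)$ with $y\neq0$.

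The ring $\widehat D$ is Noetherian and flat over $D$. It has $y$ in its Jacobson radical, and $\widehat D=D+y^n\widehat D$ for all $n$. Let $K\subseteq K'$ be the fraction fields of $D\subseteq\mathcal O$, and put
$$T=\mathcal O\otimes_D\widehat D,\qquad T'=K'\otimes_D\widehat D.$$
The ring $T$ is flat over $\mathcal O$. It is Noetherian because it is essentially of finite type over $\widehat D$. We will use the following fact twice.

> $(*)$ The residue field $E$ of any prime of $T'$ has a valuation $v$ with $v(y)>0$.

Indeed, $K'/K$ is finitely generated, so $E$ is finitely generated over the fraction field of the image of $\widehat D$. In that image $y$ is nonzero, since $K'\subseteq E$. It is a nonunit there, since it lies in the Jacobson radical of $\widehat D$. So Lemma 2.1(a) applies.

Choose a nonzero element $t\in\mathfrak n\cap yD$. The $\mathcal O$-linear map $T\to\mathcal O$ given by $s\otimes b\mapsto s\,r(b)$ sends $1$ to $d$. If $t$ were a unit in $T$, we would get $d\in\bigcap_kt^k\mathcal O=0$. Hence some prime of $T$ contains $t$. Let $U$ be the localization of $T$ at such a prime. Then $U$ is a Noetherian local ring, flat over $\mathcal O$, with $t$ in its maximal ideal.

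**Step 2: the following $D$-linear map is zero:**
$$\delta\colon\widehat D\to U,\qquad \delta(b)=r(b)\otimes1-d\otimes b .$$

Let $N$ be the image of $\delta$. Since $\delta(D)=0$ and $\widehat D=D+y\widehat D$, we have $N=yN$. Suppose that $0\ne f\in N$. By Krull's intersection theorem $y$ must be a unit in $U$. Hence $y^{-j}f\in N$ for all $j\geq 0$.

Choose $u\in U$ such that the annihilator of $g=uf$ is a prime $\mathfrak P$ of $U$. By flatness, nonzero elements of $\mathcal O$ are nonzerodivisors on $U$, so none lies in $\mathfrak P$. Thus $E=\operatorname{Frac}(U/\mathfrak P)$ is the residue field of a prime of $T'$. Choose $v$ as in $(*)$. Then choose $m$ so large that the element $z=t/y^m\in U$ satisfies $v(z)<0$ in $E$.

Fix $\ell\ge2$ and write $\varphi_\ell=\sum_ic_iZ^i$. Choose $b_i\in\widehat D$ with $\delta(b_i)=y^{-mi}f$. Since $t\in yD$, the series
$$b=\sum_{i\ge0}c_it^ib_i$$
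converges in $\widehat D$, and its tail from the $k$-th term on lies in $t^k\widehat D$. With $x_k=\sum_{i<k}c_iz^i\in U$, linearity of $\delta$ gives
$$u\,\delta(b)\equiv x_kg\pmod{t^kU}\qquad\text{for all }k.$$
Krull's intersection theorem for the module $U/Ug$ now shows that $u\,\delta(b)=xg$ for some $x\in U$. Thus $(x-x_k)g\in t^kU$ for all $k$.

Let $G(X)=X^\ell-X^{\ell-1}-z$. Then $G(x_k)\in z^kU=t^kU$, and $G(x)-G(x_k)$ is a multiple of $x-x_k$. Therefore
$$G(x)g\in\bigcap_kt^kU=0,$$
which means that $G(x)\in\mathfrak P$. So $X^\ell-X^{\ell-1}=z$ is solvable in $E$ for every $\ell\geq 2$. This contradicts Lemma 2.1(b). Hence $\delta=0$.

**Step 3: $T'$ has only one prime.** The ring $U'=K'\otimes_{\mathcal O}U$ is a localization of $T'$. It is nonzero because $U$ is torsion-free over $\mathcal O$. Put $\rho=d^{-1}r\colon\widehat D\to K'$. By Step 2,
$$\rho(b)\otimes1=1\otimes b\quad\text{in }U'\qquad(b\in\widehat D).\tag{2.1}$$
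Since $K'\to U'$ is injective, $\rho$ is a $D$-algebra homomorphism. The elements $\rho(b)\otimes1-1\otimes b$ generate the kernel $\mathfrak M$ of the induced surjection $T'\to K'$. This kernel is a maximal ideal.

Let $\mathfrak Q$ be any prime of $T'$, with residue field $E$, and choose $v$ as in $(*)$. There are two $D$-algebra homomorphisms $\phi_1,\phi_2\colon\widehat D\to E$, given by $b\mapsto\rho(b)\otimes1$ and $b\mapsto1\otimes b$. Given $b\in\widehat D$ and $n\ge 0$, write $b=a+y^{n+1}b'$ with $a\in D$ and $b'\in\widehat D$. Then
$$\phi_1(b)-\phi_2(b)=y^n\bigl(\phi_1(yb')-\phi_2(yb')\bigr).$$
By Lemma 2.1(c), this element has valuation at least $n\,v(y)$. As $n$ is arbitrary, $\phi_1=\phi_2$. Thus $\mathfrak Q\supseteq\mathfrak M$, and so $\mathfrak Q=\mathfrak M$.

**Step 4: conclusion.** By Step 3 every element of $T'$ is a unit or nilpotent. Hence its nonzero localization $U'$ equals $T'$. Now (2.1) gives $T'=K'$, so $K\otimes_D\widehat D=K$. Since $\widehat D$ is torsion-free over $D$, we have $D\subseteq\widehat D\subseteq K$.

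Let $a\in D$. The element $1+ya$ has an inverse of the form $1+yb$ with $b\in\widehat D$. If $1+ya$ were a nonunit of $D$, Lemma 2.1(a) would give a valuation on $K$ with $v(1+ya)>0$. Then $v(yb)<0$, contrary to Lemma 2.1(c). So $y$ lies in the Jacobson radical of $D$, and $\widehat D$ is faithfully flat over $D$.

Finally, if $a/c\in\widehat D$ with $a,c\in D$, then $a\in c\widehat D\cap D=cD$. Hence $\widehat D=D$. ∎

## 3. Koszul objects and completion

Let $\mathcal T$ and $A$ be as in Theorem B. For a finite sequence $\underline a=(a_1,\dots,a_s)$ in $A$, let $C/\!\!/\underline a$ be the iterated cone of the $a_i$ on $C$.

For a Thomason subset $\mathcal V$, let $\mathcal T_{\mathcal V}$ be the localizing subcategory generated by the objects $C/\!\!/\underline a$ with $C$ compact and $V(\underline a)\subseteq\mathcal V$. These generators are compact. So there are coproduct-preserving exact functors and natural triangles
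$$\Gamma_{\mathcal V}Y\to Y\to L_{\mathcal V}Y\to$$
with $\Gamma_{\mathcal V}Y\in\mathcal T_{\mathcal V}$ and $L_{\mathcal V}Y\in\mathcal T_{\mathcal V}^\perp$ [N].

By Brown representability, $\Gamma_{\mathcal V}$ has a right adjoint $\Lambda_{\mathcal V}$. It is a localization functor, and by [BIK2, Proposition 2.3] there are natural isomorphisms
$$\Lambda_{\mathcal V}\Gamma_{\mathcal V}\cong\Lambda_{\mathcal V},\qquad\Gamma_{\mathcal V}\Lambda_{\mathcal V}\cong\Gamma_{\mathcal V}.\tag{3.1}$$
These show that (1) and (2) of Theorem B are equivalent.

As usual, $Y_{\mathfrak q}=L_{\mathcal Z(\mathfrak q)}Y$, where $\mathcal Z(\mathfrak q)=\{\mathfrak p:\mathfrak p\not\subseteq\mathfrak q\}=\bigcup_{a\notin\mathfrak q}V(a)$.

The next three lemmas adapt standard arguments of Benson, Iyengar and Krause [BIK1, BIK2]. We include proofs because $A$ need not be Noetherian.

**Lemma 3.1.** *Let $H=\operatorname{Hom}^*(C,Y)$ and $H'=\operatorname{Hom}^*(C/\!\!/\underline a,Y)$.*

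(a) *$H'$ is annihilated by a power of the ideal $(\underline a)$.*

(b) *Suppose that $\underline a\subseteq\mathfrak q$ and $H_{\mathfrak q}\ne0$. Suppose also that $H_{\mathfrak q}$ is either Noetherian over $A_{\mathfrak q}$ or $a_i$-power torsion for every $i$. Then $H'_{\mathfrak q}\ne0$.*

*Proof.* For a single element $a$ there is, up to shifts, an exact sequence
$$0\to H/aH\to\operatorname{Hom}^*(C/\!\!/a,Y)\to H[a]\to0,\tag{3.2}$$
where $H[a]$ is the kernel of multiplication by $a$. This gives (a) by induction.

For (b), localize (3.2) at $\mathfrak q$. In the Noetherian case the left term is nonzero by Nakayama's lemma. In the torsion case the right term is nonzero. The middle term is again Noetherian, respectively torsion, so induction applies. ∎

**Lemma 3.2.** *Let $C$ be compact and $h=\operatorname{Hom}^*(C/\!\!/\underline a,-)_{\mathfrak p}$. Let $\mathcal V$ be Thomason.*

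(a) *If $V(\underline a)\subseteq\mathcal V$, then $hL_{\mathcal V}=0$ and $h\Gamma_{\mathcal V}\to h$ is an isomorphism.*

(b) *If $\mathfrak p\notin\mathcal V$, then $h\Gamma_{\mathcal V}=0$ and $h\to hL_{\mathcal V}$ is an isomorphism.*

*Proof.* Part (a) holds because $C/\!\!/\underline a\in\mathcal T_{\mathcal V}$.

For (b), let $C'/\!\!/\underline b$ be a generator of $\mathcal T_{\mathcal V}$. Some $b_i$ lies outside $\mathfrak p$, and it acts nilpotently on $C'/\!\!/\underline b$ by Lemma 3.1(a). So $h$ vanishes on the generators. Since $h$ is homological and preserves coproducts, it vanishes on $\mathcal T_{\mathcal V}$. ∎

If finitely many Thomason sets contain a prime $\mathfrak q$, then there is a finite sequence $\underline a$ in $\mathfrak q$ such that all of them contain $V(\underline a)$. We use this without further comment.

Now fix an ideal $\mathfrak a$ such that $\bar A=A/\mathfrak a$ is Noetherian. Say that $Y$ is *killed by $\mathfrak a$* if $\mathfrak a$ maps to zero in $\operatorname{End}^*(Y)$. This property is preserved by coproducts. It is also preserved by localization and colocalization functors, by their universal properties.

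Let $\mathcal C_{\mathfrak a}$ be the category of compact Noetherian objects killed by $\mathfrak a$. For any compact Noetherian $M$ we may take $\mathfrak a=\operatorname{ann}M$, since $A/\operatorname{ann}M$ embeds in the Noetherian module $\operatorname{End}^*(M)$.

**Lemma 3.3.** *Let $f$ be a map between objects killed by $\mathfrak a$. Suppose that for each $\mathfrak q\in V(\mathfrak a)$ there is a finite sequence $\underline a$ in $\mathfrak q$ such that $\operatorname{Hom}^*(C/\!\!/\underline a,f)_{\mathfrak q}$ is bijective for all compact $C$. Then $f$ is an isomorphism.*

*Proof.* Let $Y$ be the cone of $f$, and suppose that $H=\operatorname{Hom}^*(C,Y)\ne0$ for some compact $C$. Since $\mathfrak a^2H=0$, the support of $H$ is a nonempty subset of $V(\mathfrak a)$. As $\bar A$ is Noetherian, its primes satisfy the descending chain condition. So this support has a minimal element $\mathfrak q$.

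Then $H_{\mathfrak q}$ is nonzero and is $a$-power torsion for every $a\in\mathfrak q$. By Lemma 3.1(b), $\operatorname{Hom}^*(C/\!\!/\underline a,Y)_{\mathfrak q}\ne0$. This contradicts the hypothesis. ∎

Let $I\subseteq A$ be a finitely generated ideal. Put $B=\bar A_0$ and $J=I_0B$, and let $\widehat B$ be the $J$-adic completion of $B$. For Noetherian $A$, versions of the next lemma appear in [BHV, Lemma 3.9] and [MS, Theorem A].

**Lemma 3.4.** *For $M\in\mathcal C_{\mathfrak a}$ and $b\in\widehat B$ there are maps $\varepsilon_b\colon M\to\Lambda_IM$, natural in $M$, with $\varepsilon_1=\eta$. For every compact $C$ they induce an isomorphism of graded $A$-modules*
$$\operatorname{Hom}^*(C,M)\otimes_B\widehat B\xrightarrow{\ \cong\ }\operatorname{Hom}^*(C,\Lambda_IM),\qquad f\otimes b\mapsto\varepsilon_bf.$$

*Proof.* Replacing the generators of $I$ by their squares changes neither $\Lambda_I$ nor $\widehat B$. So assume $I=(a_1,\dots,a_s)$ with all $a_i$ of even degree. Limits of graded modules are taken degreewise.

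*Completion of modules.* Let $N$ be a finitely generated graded $\bar A$-module. Every $B$-submodule $P\subseteq N_n$ equals $(\bar AP)_n$. Hence $B$ is Noetherian and each $N_n$ is finitely generated over $B$.

Apply the same observation to the Rees ring $\bigoplus_kI^k\bar A$ and its module $\bigoplus_kI^kN$, graded by internal degree. The ring $\bigoplus_k(I^k\bar A)_0$ is Noetherian. It is therefore generated over $B$ in weights $1\le k\le c$, for some $c$. The module $\bigoplus_k(I^kN)_n$ is generated over this ring in weights at most some $c'$. It follows that
$$(I^{c'+cj}N)_n\subseteq J^jN_n\subseteq(I^jN)_n\qquad\text{for all }j.$$
Consequently
$$N^\wedge_I:=\varprojlim_kN/I^kN\cong N\otimes_B\widehat B.\tag{3.3}$$

*Completion of objects.* The Noetherian ring $\mathbb Z[x_1,\dots,x_s]$ acts on $\mathcal T$ through $x_i\mapsto a_i$. By [BIK1, Proposition 2.7] and Lemma 3.1(a), its torsion categories for the ideals $(x_1,\dots,x_s)$ and $(x_i)$ are $\mathcal T_{V(I)}$ and $\mathcal T_{V(a_i)}$. We may therefore use two standard facts:

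* $\Lambda_I\cong\Lambda_{(a_s)}\cdots\Lambda_{(a_1)}$ [BIK2, (4.2)];
* for $a=a_i$, one has $\Gamma_{V(a)}C\cong\operatorname{hocolim}_n\Sigma^{-1}C/\!\!/a^n$ over $C$ [BIK1, Proposition 2.9].

Suppose that $H=\operatorname{Hom}^*(C,Y)$ has bounded $a$-power torsion. The sequences (3.2) for the powers $a^n$ form a tower. The transition maps on $H/a^nH$ are the projections. Those on $H[a^n]$ are multiplication by $a$, so the latter tower is pro-zero. The Milnor sequence gives
$$\operatorname{Hom}^*(C,\Lambda_{(a)}Y)\cong\operatorname{Hom}^*(\Gamma_{V(a)}C,Y)\cong\varprojlim_nH/a^nH,\tag{3.4}$$
compatibly with the maps from $H$.

Now let $N=\operatorname{Hom}^*(C,M)$, let $I'=(a_1,\dots,a_{i-1})$, and let $a=a_i$. By (3.3) for $I'$, the module $N^\wedge_{I'}$ is a flat base change of $N$. So it has bounded $a$-power torsion, and $N^\wedge_{I'}/a^n=(N/a^nN)^\wedge_{I'}$. Its $a$-adic completion is therefore $N^\wedge_{I'+(a)}$.

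By induction, (3.4) identifies the map $\eta_*\colon N\to\operatorname{Hom}^*(C,\Lambda_IM)$ with $N\to N\otimes_B\widehat B$. This identification is natural in $C$ and $M$. Indeed, a $B$-linear map between $J$-adic completions of finitely generated modules is determined by its values on the original module. Define $\varepsilon_b$ to be the map corresponding to $\mathrm{id}_M\otimes b$. Naturality then gives all the assertions. ∎

## 4. Proof of Theorem B

Write $F=\Gamma_{\mathcal V}L_{\mathcal W}$.

### 4.1. Sufficiency and the complementary summand

Keep $\mathfrak a,B,\widehat B$ as above, and put $S=V(\mathfrak a)\cap(\mathcal V\setminus\mathcal W)$. Assume that $S$ satisfies conditions (a) and (b) of Theorem B. We construct the splitting by lifting bases of fibres, as in the classical description of completed flat modules (compare [E]).

Let $\mathfrak r=\mathfrak q_0$ with $\mathfrak q\in S$, and regard $\mathfrak r$ also as a prime of $B$, with residue field $k(\mathfrak r)$. By (a), $I_0+\mathfrak r\ne A_0$. So $\widehat B/\mathfrak r\widehat B$ is a nonzero flat algebra over the domain $B/\mathfrak r$, and $1\ne0$ in $\widehat B\otimes_Bk(\mathfrak r)$.

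Choose $E_{\mathfrak r}\subseteq\widehat B$ such that $\{1\}\sqcup E_{\mathfrak r}$ maps bijectively to a $k(\mathfrak r)$-basis of this fibre. Let
$$\theta_{\mathfrak r}\colon B\oplus B^{(E_{\mathfrak r})}\to\widehat B$$
be the resulting map. Its source and target are flat, and $k(\mathfrak r)\otimes\theta_{\mathfrak r}$ is bijective. Filtering by powers of $\mathfrak r$ gives:

> $(**)$ The map $H\otimes_B\theta_{\mathfrak r}$ is bijective for every $B_{\mathfrak r}$-module $H$ annihilated by a power of $\mathfrak r$.

If $B/\mathfrak r$ is $J$-adically complete, then $E_{\mathfrak r}=\emptyset$. Let $\mathcal R$ be the set of the remaining primes $\mathfrak r$. For $\mathfrak r\in\mathcal R$, put $S_{\mathfrak r}=\{\mathfrak q\in S:\mathfrak q_0=\mathfrak r\}$.

By (b), $S_{\mathfrak r}$ is closed under specialization inside $S$. Hence there is a Thomason set $\mathcal Y_{\mathfrak r}$ with
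$$\mathcal Y_{\mathfrak r}\cap S=S_{\mathfrak r}.$$
For example, take the union over $\mathfrak q\in S_{\mathfrak r}$ of sets $V(\underline a)$, where $\underline a\subseteq\mathfrak q$ generates $\mathfrak q$ modulo $\mathfrak a$. Fix any such sets $\mathcal Y_{\mathfrak r}$.

**Proposition 4.1.** *For $M\in\mathcal C_{\mathfrak a}$, let*
$$\Phi\colon M\oplus\bigoplus_{\mathfrak r\in\mathcal R}\ \bigoplus_{b\in E_{\mathfrak r}}\Gamma_{\mathcal Y_{\mathfrak r}}M\longrightarrow\Lambda_IM$$
*have components $\eta$ and $\Gamma_{\mathcal Y_{\mathfrak r}}M\to M\xrightarrow{\varepsilon_b}\Lambda_IM$. Then $F\Phi$ is an isomorphism, natural in $M\in\mathcal C_{\mathfrak a}$.*

*Proof.* Naturality follows from Lemma 3.4. The source and target of $F\Phi$ are killed by $\mathfrak a$, so we may use Lemma 3.3.

Let $\mathfrak q\in V(\mathfrak a)$. Choose a finite sequence $\underline a\subseteq\mathfrak q$ that generates $\mathfrak q$ modulo $\mathfrak a$. Enlarge it so that $V(\underline a)$ lies in each of the sets $\mathcal V$, $\mathcal W$ and (if defined) $\mathcal Y_{\mathfrak q_0}$ that contains $\mathfrak q$. For compact $C$, put $h=\operatorname{Hom}^*(C/\!\!/\underline a,-)_{\mathfrak q}$.

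If $\mathfrak q\notin\mathcal V$, or if $\mathfrak q\in\mathcal V\cap\mathcal W$, then $hF=0$ by Lemma 3.2.

Otherwise $\mathfrak q\in S$, and Lemma 3.2 gives a natural isomorphism $hF\cong h$. It also shows that $h(\Gamma_{\mathcal Y_{\mathfrak r}}M)$ is $h(M)$ for $\mathfrak r=\mathfrak q_0$, and zero for the other $\mathfrak r\in\mathcal R$. By Lemma 3.4, the map $h(\Phi)$ is therefore $h(M)\otimes_B\theta_{\mathfrak q_0}$.

The module $h(M)$ is $\mathfrak q$-local. It is annihilated by $\mathfrak a$ and by a power of $(\underline a)$, hence by a power of $\mathfrak q$. So $h(\Phi)$ is bijective by $(**)$. ∎

Taking $\mathfrak a=\operatorname{ann}M$ proves the implication (3) ⇒ (1) of Theorem B.

### 4.2. Necessity

Let $\mathfrak a=\operatorname{ann}M$, and suppose that $F\eta$ has a retraction. Let $\mathfrak q\subseteq\mathfrak p$ be primes in $S$, possibly equal. Choose $\underline a\subseteq\mathfrak q$ with $V(\underline a)\subseteq\mathcal V$, and put
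$$H=\operatorname{Hom}^*(M/\!\!/\underline a,M).$$
This module is Noetherian. Since $\operatorname{End}^*(M)_{\mathfrak q}\ne0$, Lemma 3.1(b) gives $H_{\mathfrak q}\ne0$.

Let $h=\operatorname{Hom}^*(M/\!\!/\underline a,-)_{\mathfrak p}$. Since $V(\underline a)\subseteq\mathcal V$ and $\mathfrak p\notin\mathcal W$, Lemma 3.2 gives $hF\cong h$. By Lemma 3.4, the canonical map
$$H_{\mathfrak p}\to H_{\mathfrak p}\otimes_B\widehat B$$
therefore has an $A$-linear retraction.

Put $D=A_0/\mathfrak q_0$, with $I_0$-adic completion $\widehat D=\widehat B/\mathfrak q_0\widehat B$, and put
$$G=(A/\mathfrak q)_{\mathfrak p},\qquad N=H_{\mathfrak p}/\mathfrak qH_{\mathfrak p}.$$
Reducing the retraction modulo $\mathfrak q$ gives a $D$-linear map $\sigma\colon N\otimes_D\widehat D\to N$ with $\sigma(x\otimes1)=x$.

The module $N$ is finitely generated over the graded domain $G$. By Nakayama's lemma, $N_{\mathfrak q}$ is nonzero, and it is free over the graded fraction field of $G$. Taking a coordinate function and clearing denominators, we obtain a $G$-linear map $\lambda\colon N\to G$ and an element $x\in N$ with $\lambda(x)\ne0$. Define
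$$r\colon\widehat D\to G,\qquad r(b)=\lambda\sigma(x\otimes b).$$
This map is $D$-linear, and $r(1)\ne0$. In particular $\widehat D\ne0$, so $I+\mathfrak q\ne A$. Taking $\mathfrak p=\mathfrak q$ proves (a).

Now suppose that $\mathfrak q_0\ne\mathfrak p_0$. Let $\mathcal O$ be the ordinary, ungraded localization of the domain $A/\mathfrak q$ at the prime $\mathfrak p/\mathfrak q$. It contains $G$. It is essentially of finite type over $D$, because $A/\mathfrak q$ is graded Noetherian. Its maximal ideal meets $D$ in $\mathfrak p_0/\mathfrak q_0\ne0$.

Theorem C applies to the nonzero map $\widehat D\xrightarrow{r}G\subseteq\mathcal O$ and shows that $D$ is $I_0$-adically complete. This proves (b), and with it Theorem B. ∎

## 5. Proof of Theorem A

The category of left modules over an $\mathbb E_2$-ring $R$ is monoidal with unit $R$. So $A=\pi_*R$ acts centrally on its homotopy category $\mathcal T$.

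The compact objects of $\mathcal T$ form the thick subcategory generated by $R$. Hence a compact module $M$ is Noetherian exactly when $\pi_*M$ is Noetherian. For the same reason, $\operatorname{End}^*(M)_{\mathfrak q}=0$ exactly when $(\pi_*M)_{\mathfrak q}=0$, so our two definitions of support agree.

Take $I=\mathfrak m$. Condition (a) of Theorem B then always holds.

**Part (1).** Take $\mathcal V=\operatorname{Spec}A$ and $\mathcal W=\{\mathfrak m\}$, so that $S=\operatorname{supp}M\setminus\{\mathfrak m\}$. If $\mathfrak q\subsetneq\mathfrak p$ lie in $S$, then $\dim A/\mathfrak q\ge2$. So the condition in Theorem A(1) implies (b).

Conversely, assume (b), and let $\mathfrak q\in\operatorname{supp}M$ satisfy $\dim A/\mathfrak q\ge2$. If $\mathfrak q_0=\mathfrak m_0$, then $A_0/\mathfrak q_0$ is a field, hence complete. Otherwise choose $t\in\mathfrak m_0\setminus\mathfrak q_0$ and a prime $\mathfrak p$ minimal over $\mathfrak q+tA$. It is homogeneous, and $\mathfrak p/\mathfrak q$ has height one by the principal ideal theorem. Thus $\mathfrak p\ne\mathfrak m$, so $\mathfrak p\in S$. Since $\mathfrak p_0\ne\mathfrak q_0$, condition (b) shows that $A_0/\mathfrak q_0$ is complete.

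**Part (2).** Apply Proposition 4.1 with $\mathfrak a=\operatorname{ann}M$. Let $\mathfrak r\in\mathcal R$ and $\mathfrak q\in S_{\mathfrak r}$. Since $A_0/\mathfrak q_0$ is not complete, $\mathfrak q$ is adjacent to $\mathfrak m$. It is also minimal in $\operatorname{supp}M$. Indeed, a smaller prime $\mathfrak q'$ in the support would have $\dim A/\mathfrak q'\ge2$, so $A_0/\mathfrak q'_0$ and its quotient $A_0/\mathfrak q_0$ would be complete. In particular $S_{\mathfrak r}$ is finite.

We claim that the composite
$$\Gamma_{\mathcal Y_{\mathfrak r}}M\to M\to\bigoplus_{\mathfrak q\in S_{\mathfrak r}}M_{\mathfrak q}$$
becomes an isomorphism after applying $L_{V(\mathfrak m)}$. We check this with Lemma 3.3 at each $\mathfrak p\in\operatorname{supp}M$. Choose $\underline a\subseteq\mathfrak p$ so that $V(\underline a)$ lies in each of the finitely many sets $V(\mathfrak m)$, $\mathcal Y_{\mathfrak r}$, $\mathcal Z(\mathfrak q)$ that contains $\mathfrak p$. Put $h=\operatorname{Hom}^*(C/\!\!/\underline a,-)_{\mathfrak p}$.

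By minimality of $\mathfrak q$, we have $\mathfrak p\in\mathcal Z(\mathfrak q)$ exactly when $\mathfrak p\ne\mathfrak q$. So Lemma 3.2 shows that $hL_{V(\mathfrak m)}$ sends the composite to the identity of $h(M)$ if $\mathfrak p\in S_{\mathfrak r}$, and to $0\to0$ otherwise. This proves the claim.

For $\mathfrak q\in S_{\mathfrak r}$ we have $L_{V(\mathfrak m)}M_{\mathfrak q}=M_{\mathfrak q}$ and $|E_{\mathfrak r}|=e(\mathfrak q)$. Any other prime in the sum in (2) has $A_0/\mathfrak q_0$ complete, so $e(\mathfrak q)=0$. Proposition 4.1 now gives the stated decomposition.

**Part (3).** Take $\mathcal V=V(\mathfrak q)$, $\mathcal W=\mathcal Z(\mathfrak q)$ and $\mathfrak a=\operatorname{ann}M$. If $\mathfrak q\notin V(\mathfrak a)$, all terms vanish. Otherwise $S=\{\mathfrak q\}$, so (b) is vacuous and we may take $\mathcal Y_{\mathfrak q_0}=\operatorname{Spec}A$. By Proposition 4.1 and (3.1), the map
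$$\Phi\colon M\oplus M^{(e(\mathfrak q))}\to\Lambda_{\mathfrak m}M$$
becomes an isomorphism after applying $\widetilde\Lambda_{\mathfrak q}$. If $A$ is Noetherian we may use $\mathfrak a=0$ instead, and then $\Phi$ is natural in all compact $M$. ∎

## 6. Consequences

### 6.1. Beyond Noetherian ring spectra

The hypothesis in [BHV] is formulated for arbitrary $\mathbb E_\infty$-rings. As in Section 1, adjacency here means that no homogeneous prime, finitely generated or not, lies strictly in between.

**Corollary 6.1.** *The algebraic chromatic splitting hypothesis holds whenever $\pi_*R$ is graded coherent.*

*Proof.* Coherence is preserved by localization, so assume that $A$ is graded local. Let $\mathfrak q\subset\mathfrak m$ be adjacent finitely generated primes, and let $M$ have type $\mathfrak q$.

Every nonzero homogeneous ideal of $A/\mathfrak q$ contains a power of the finitely generated ideal $\mathfrak m/\mathfrak q$, and so has finite colength. Thus $A/\mathfrak q$ is Noetherian. Since $\mathfrak q$ is finitely generated, each $A/\mathfrak q^n$ is Noetherian too.

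By coherence $\pi_*M$ is finitely generated. By Lemma 3.1(a) it is annihilated by a power of $\mathfrak q$. So it is Noetherian, with support in $\{\mathfrak q,\mathfrak m\}$. Theorem A(1) applies. ∎

**Proposition 6.2.** *The hypothesis is false for general $\mathbb E_\infty$-rings. In particular, the Noetherian assumption on $\pi_*M$ in Theorem A cannot be dropped.*

*Proof.* Let $P=\mathbb Z[x]_{(p,x)}$, and consider the $P$-module $N=\mathbb Q[x^{\pm1}]/\mathbb Q[x]$. Let $A=P\ltimes N$ be the trivial square-zero extension, and let $R=HA$.

Since $xN=N$, we have $A/xA=\mathbb Z_{(p)}$. So $\mathfrak q=(x)$ and $\mathfrak m=(p,x)$ are adjacent finitely generated primes of the local ring $A$. The module $M=R/\!\!/x$ has type $\mathfrak q$, with $\pi_0M=\mathbb Z_{(p)}$ and $\pi_1M=\mathbb Q$.

As $x$ acts nilpotently on $M$, the module $\Lambda_{\mathfrak m}M$ is the $p$-completion of $M$, and its $\pi_1$ is zero. By Lemma 3.2(b), the localization of $\pi_1\iota(M)$ at $\mathfrak q$ is the map $\mathbb Q\to0$. So $\iota(M)$ does not split. ∎

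### 6.2. Finite groups

**Corollary 6.3.** *Let $G$ be a finite group, $k$ a field of characteristic $p$, and $R=C^*(BG;k)$.*

1. *Let $\mathfrak p\ne H^{>0}(G;k)$ be a homogeneous prime, and let $M$ be a compact $R_{\mathfrak p}$-module. Then $\iota(M)$ splits if and only if every prime in $\operatorname{supp}M$ is equal or adjacent to $\mathfrak p$.*
2. *The map $\iota(R_{\mathfrak p})$ splits for every homogeneous prime $\mathfrak p$ if and only if $G$ has $p$-rank at most $2$.*

*Proof.* The ring $H^*(G;k)$ is a finitely generated $k$-algebra by the Evens–Venkov theorem. By Theorem A, for (1) it suffices to show that $D=(\pi_*R_{\mathfrak p}/\mathfrak q)_0$ is not complete when $\mathfrak q\subsetneq\mathfrak p$.

Choose $x\in\mathfrak p\setminus\mathfrak q$ and $u\notin\mathfrak p$, both of positive cohomological degree. Then $y=x^{|u|}/u^{|x|}$ is a nonzero nonunit of $D$, hence transcendental over $k$. The domain $D$ lies in a finitely generated field extension of $k$. Lemma 2.1(a), applied to $k[y^{-1}]$, gives a valuation on that field with $v(y)<0$. By Lemma 2.1(c), $D$ is not complete.

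For (2), note that at $\mathfrak p=H^{>0}(G;k)$ the degree-zero ring is $k$, so $\iota$ always splits there. At any other prime, (1) says that $\iota(R_{\mathfrak p})$ splits exactly when $\mathfrak p$ has height at most one. So all these maps split exactly when $\dim H^*(G;k)\le2$. By Quillen's theorem [Q], this dimension is the $p$-rank of $G$. ∎

Thus the splitting exhibited in [BHV] for the Klein four-group already fails for $(\mathbb Z/2)^3$, at every homogeneous prime of height two.

In general, dimension alone does not decide splitting. Let $A=k[[x,y]][z]_{(x,y,z)}$, and let $M$ be the Koszul complex on $(xz,yz)$. Its support is the union of a complete plane and a noncomplete line. By Theorem A, $\iota(M)$ splits and is not an equivalence.

### 6.3. Complex cobordism

Let $v_0=p$ and $I_m=(v_0,\dots,v_{m-1})\subseteq MU_*$. On $p$-local $MU$-modules, $K(m)$-localization is given by $\Lambda_{I_m}L_{V(v_m)}$ (see [GM, H]).

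**Corollary 6.4.** *Let $R$ be the homogeneous localization of $MU$ at $I_n$, and let $0\le m<n$. The map $L_{K(m)}R\to L_{K(m)}L_{K(n)}R$ is a split monomorphism of $R$-modules if and only if $m=n-1$.*

*Proof.* Choose the $v_i$ with $i\ge1$ among a set of polynomial generators of $MU_*$. Consider the polynomial ring on the generators other than $v_1,\dots,v_{n-1}$, localized at $(p)$. Every nonzero homogeneous element of it is a unit times a power of $p$, so it is Noetherian. The ring $A=\pi_*R$ is a localization of a polynomial ring in $n-1$ variables over it. So $A$ is Noetherian and countable. Since $v_n$ is a unit in $A$, we have $L_{K(n)}R=\Lambda_{I_n}R$.

Because $A$ has a unit of nonzero degree, $\mathfrak q\subsetneq\mathfrak p$ implies $\mathfrak q_0\ne\mathfrak p_0$. In that case $A_0/\mathfrak q_0$ is a countable local domain with a nonzero nonunit $y$. It is not complete, since otherwise the uncountably many sums $\sum_i\epsilon_iy^i$ with $\epsilon_i\in\{0,1\}$ would be distinct elements of it.

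By Theorem B, the map therefore splits exactly when $S=V(I_m)\setminus V(v_m)$ contains no two distinct comparable primes. If $m=n-1$, then $S=\{I_{n-1}\}$. If $m\le n-2$, then $S$ contains the chain $I_m\subsetneq I_m+(v_{m+1})$. ∎
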